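\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thrm]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Critical points on an analytic surface]{Eigenfunctions with arbitrarily many critical points on an analytic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a real-analytic metric on the two-dimensional torus for which the number of non-degenerate critical points of Laplace eigenfunctions exceeds, along a sequence, any prescribed function of the eigenvalue. This answers, for surfaces, a question of Buhovsky, Logunov and Sodin.
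\end{abstract}

\maketitle

\section{Introduction}

\subsection{The results}

Let $\T=(\R/\pi\Z)\times(\R/2\pi\Z)$, with coordinates $(x,y)$. We say that $u\in C^2(\T)$ \emph{has $N$ peaks} if there are a number $h$ and $N$ disjoint open rectangles such that $u<h$ on the boundary of each rectangle, and each rectangle contains a non-degenerate local maximum at which $u>h$. This property is open in $C^2(\T)$. Our main result is the following.

\begin{thrm}\label{Thm:Main}
Let $F:(0,\infty)\to\mathbb N$ be non-decreasing. There exist a real-analytic metric $g$ on $\T$ and eigenfunctions $u_i$, with $\Delta_gu_i+\lambda_iu_i=0$ and $\lambda_i\to\infty$, such that $u_i$ has $F(\lambda_i)$ peaks. The metric can be taken arbitrarily close to $(1-\frac12\sin^2x)(dx^2+dy^2)$, uniformly on a fixed complex neighbourhood of $\T$.
\end{thrm}

All the peaks rise above the same level. So the theorem also excludes any Courant-type bound for sums of two eigenfunctions on analytic surfaces.

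\begin{cor}\label{Cor}
Let $\{n_j\}$ be any sequence of positive integers. There is a real-analytic metric on $\T$ with the following property. For infinitely many $j$, the $j$-th eigenvalue has an eigenfunction $u$ with at least $n_j$ isolated critical points, and $u-h$ has at least $n_j$ nodal domains for some constant $h$.
\end{cor}

\begin{rem}
The proof uses reflection symmetries of the torus. We make no claim about other surfaces or about generic analytic metrics.
\end{rem}

\subsection{Context}

Yau asked how the number of critical points of an eigenfunction depends on the eigenvalue. It can stay bounded on a torus \cite{JN}, while Gu and Yau \cite{GY} recently showed that it tends to infinity on all other closed orientable surfaces. As for upper bounds, B\'ezout's theorem allows only $O(\lambda)$ non-degenerate critical points on the round $S^2$ and on flat $2$-tori. If the metric may vary, already the first eigenfunction can have arbitrarily many \cite{EP,Zh}. For a fixed metric one has the following result.

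\begin{thrm}[\cite{BLS}]
There is a smooth metric on the $2$-torus with a sequence of eigenfunctions, with eigenvalues tending to infinity, each of which has infinitely many isolated critical points.
\end{thrm}

Level sets with infinitely many components are constructed in \cite{BLS,BCH}. A bound of B\'ezout type survives if small oscillations are discarded \cite{BPPPSS}.

For an analytic metric each eigenfunction has finitely many isolated critical points, and the size of its nodal set is that of a polynomial of degree $\sqrt\lambda$ \cite{DF}. Buhovsky, Logunov and Sodin \cite[Section 1]{BLS} asked whether, in this case, the number of critical points has an asymptotic upper bound in terms of the eigenvalue. Theorem \ref{Thm:Main} shows that no rate of growth, however fast, is valid for all analytic surfaces.

Our scheme is the one by which Stojisavljevi\'c \cite{St}, following Cornalba and Shiffman \cite{CS}, built harmonic maps with arbitrarily many zeros. Asaoka \cite{As} used a related induction in analytic dynamics. We also use Gaussian beams \cite{Ra} and the classical representation of holomorphic functions by exponentials \cite{Eh}. That exponentially small tunnelling can dictate the local shape of an eigenfunction was exploited, for the Steklov problem, by Bruno and Galkowski \cite{BG}.

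\section{Proof of Theorem \ref{Thm:Main}}

\subsection{Sketch of the proof}

In \cite{St} one adds up blocks which obey two rules. Each block is too small to destroy the zeros created before it, and it vanishes on the lines reserved for later blocks. We add blocks to a metric in the same way. At each step we produce an eigenfunction which is critical along a whole closed curve $\gamma$. We then break this curve into as many peaks as we like.

The difficulty is the second rule, since an analytic block can be neither localized nor made to vanish on infinitely many parallel circles. Instead, our blocks preserve exactly the eikonal and transport equations of a Gaussian beam $ae^{k\Phi}$ along the geodesic $\{x=0\}$. These equations do not involve $k$, so beams of much higher frequency remain available for later steps.

The beam is exponentially small on $\gamma=\{x=\pi/2\}$. A perturbation of the metric with frequency about $k$ and exponentially small amplitude can convert a part of the beam into a second wave, which dominates near $\gamma$. Such a perturbation is small in a fixed complex strip. We choose it so that the resulting eigenfunction is constant on $\gamma$, with zero normal derivative.

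All these requirements form one underdetermined system. We show that its linearization is onto, uniformly in $k$, by testing it on exponentials. The outcome is Proposition \ref{prop:step}.

\subsection{A detailed proof}

Put
$$\mu=1/\sqrt2,\qquad x_0=\pi/2,\qquad \psi=\mu(1-\cos x),\qquad p=\psi'=\mu\sin x .$$
We call a function \emph{even} if it is even in both variables. An even function on $\T$ is also symmetric about $\gamma=\{x=x_0\}$. For an even function $c$ close to $1$, let
$$Q=c-p^2,\qquad g_c=Q\,(dx^2+c^{-1}dy^2),\qquad V=-p\,\partial_x+ic\,\partial_y .$$
The eigenvalue equation of $g_c$ is
\begin{equation}\label{eq:eigen}
(D+\lambda Q)u=0,\qquad D=\partial_x^2-\frac{c_x}{2c}\partial_x+D',\qquad D'=c\,\partial_y^2+\frac{c_y}2\partial_y .
\end{equation}

Four small positive numbers $\varepsilon,\rho_0,r,\delta$ will be fixed once and for all in Section \ref{sec:step}, in this order. Given a \emph{level} $t\in[1,2]$, let $\rho=t\rho_0$ and $S=\{y\in\C/2\pi\Z:|\im y|\le\rho\}$. Let $K\subset\C$ be the closed convex lens bounded by the two circular arcs which meet the real axis at $\pm x_0$ at the angle $t/10$. Write
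$$H(\zeta)=\max_{x\in K}\re(\zeta x),\qquad e_{\zeta,m}=e^{\zeta x+imy},\qquad\langle\zeta\rangle=1+|\zeta|.$$

For a continuous weight $\Theta>0$ on $\C\times\Z$, let $\cA(\Theta)$ be the space of functions $f=\int e_{\zeta,m}\,d\sigma(\zeta,m)$. The norm of $f$ is the infimum of $\int\Theta\,d|\sigma|$ over the complex measures $\sigma$ representing it. Our weights will exceed $e^{H(\zeta)+\rho|m|}$ divided by a polynomial, so these are Banach spaces of holomorphic functions in the interior of $K\times S$. By Cauchy's formula in $\zeta$, the element $e_{\zeta,m}$ depends continuously on $\zeta$. Hence the unit ball is the closed absolutely convex hull of the functions $e_{\zeta,m}/\Theta(\zeta,m)$, and linear estimates can be checked on exponentials. Set
$$\omega(\zeta,j)=e^{H(\zeta)+\rho|j|}\langle\zeta\rangle^4,\qquad\Lambda_0=\langle\zeta\rangle+|j|,\qquad\cA^n=\cA(\omega\Lambda_0^n).$$
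Then $\cA^0$ is a Banach algebra. Let $\cC$ consist of the even $c\in\cA^0$ which continue to bounded holomorphic functions on $\{|\im x|<r,\ |\im y|<\rho\}$, $\pi$-periodic in $x$. Its norm is $\|c\|_{\cA^0}$ plus the supremum over this set. We call $f$ \emph{real} if $f(x,y)=\overline{f(\bar x,-\bar y)}$. For even functions this has the usual meaning.

A triple $(c,z,\alpha)$ is \emph{admissible at level $t$} if $c\in\cC$ and $z\in\cA^1$ are real, $z$ is even in $x$, $\alpha\in\R$ is irrational,
$$\|c-1\|_{\cC}+\|z\|_{\cA^1}+|\alpha-\mu|<\delta,$$
and
\begin{equation}\label{eq:z}
Vz+\alpha c-\mu=0 .
\end{equation}
It is then admissible at all lower levels. The triple $(1,0,\mu)$ is admissible.

\begin{prop}\label{prop:step}
Let $1\le t<t'\le2$, let $(c_*,z_*,\alpha_*)$ be admissible at level $t'$, and let $\eta>0$. For every sufficiently large integer $k$ and every $N$, there is a triple $(c,z,\alpha)$, admissible at level $t$, such that $\|c-c_*\|_\cC<\eta$ and the following holds. The metric $g_c$ has an eigenvalue in $(k^2,2k^2)$ which is simple in the space of even functions, and a corresponding even eigenfunction has $N$ peaks.
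\end{prop}

The essential point is that $N$ is chosen after $k$.

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $t_i=1+2^{-i}$ and $\Omega=\{|\im x|<r,\ |\im y|<\rho_0\}$. Start from $(c_0,z_0,\alpha_0)=(1,0,\mu)$ and an arbitrarily small $\eta_0>0$. At step $i\ge1$ apply Proposition \ref{prop:step} to the previous triple, with
$$t=t_i,\qquad \eta=2^{-i-1}\min(\eta_0,\dots,\eta_{i-1}),\qquad k=k_i\ge i,\qquad N=F(2k_i^2).$$
Call the result $(c_i,z_i,\alpha_i)$. A simple eigenvalue and its eigenfunction depend continuously on the metric. So there is $\eta_i>0$ with the following property: if $c$ is real, even, periodic and holomorphic in $\Omega$, and $\sup_\Omega|c-c_i|<\eta_i$, then $g_c$ has an eigenfunction with $F(2k_i^2)$ peaks and eigenvalue in $(k_i^2,2k_i^2)$. The functions $c_i$ converge uniformly on $\Omega$, and their limit $c$ satisfies $\sup_\Omega|c-c_i|<\eta_i$ for all $i\geq 0$. Take $g=g_c$.
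\end{proof}

\section{Proof of Proposition \ref{prop:step}}\label{sec:step}

We work at level $t$. Constants $C$ may depend on $\varepsilon,\rho_0,r$ and on nothing else; \emph{absolute} constants do not depend even on these. Constants $C_*$ and the rates in $o(1)$ may also depend on the levels and the given triple.

\subsection{Function spaces}

For $\zeta\ne0$ let $x_\zeta\in K$ be the unique point with $\re(\zeta x_\zeta)=H(\zeta)$. It depends continuously on $\zeta/|\zeta|$, and it equals $x_0$ exactly when $|\arg\zeta|\le\pi/2-t/10$. On $K$ the real and imaginary parts of $\sin x$ have the same signs as those of $x$. By compactness, there is an absolute $\kappa>0$ such that
\begin{equation}\label{eq:signs}
\re\big(p(x_\zeta)\zeta\big)\ge\kappa|\zeta|,\qquad\text{and}\qquad\re\zeta^2\le-\kappa|\zeta|^2\ \text{ if }x_\zeta\ne\pm x_0 .
\end{equation}
Let $K_1=K\cap\{|\re x|\le x_0-\varepsilon\}$ and $H_1(\zeta)=\max_{K_1}\re(\zeta x)$. The maximizing points for $H$ and $H_1$ are at most $3\varepsilon$ apart, so $H-H_1\geq0$ is $3\varepsilon$-Lipschitz. It vanishes if $x_\zeta\in K_1$, and it is at least $\varepsilon|\zeta|/10$ if $|\arg\zeta|\le6/5$. We fix $\rho_0=\varepsilon^2/200$. By strict convexity and compactness we can fix a small $r>0$ such that, at all levels,
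\begin{equation}\label{eq:r}
H(\zeta)-x_0|\re\zeta|\ge8r|\zeta|\qquad\text{if }x_\zeta\in K_1 .
\end{equation}

For $(\zeta,m)\in\C\times\Z$ put $\ell=\big||m|-k\big|$, $\Lambda=\langle\zeta\rangle+\ell$, $\Sigma=\Lambda(k+\Lambda)$, and
$$W_1=e^{H_1(\zeta)+\rho\ell}\langle\zeta\rangle^4\,\frac{k+\Lambda}{\Lambda},\qquad
W_2=e^{H(\zeta)+\rho(|m|-k)}\Big(\frac k{\Lambda^2}+\frac1k\Big(1+\frac{|\zeta|}k\Big)^3\Big).$$
The first weight is adapted to the beam and the second to the wave near $\gamma$. Let
$$W=W_1+W_2,\qquad\cV=\cA(W),\qquad\cR=\cA(W/\Sigma).$$
Let $\cB$ be the algebra of series $\sum f_me^{imy}$ with norm $\sum e^{\rho|m|}|f_m|$, and let $\cO$ be the set of functions holomorphic near $K\times S$. Define
\begin{gather*}
Jf=e^{iky}f(x,y)+e^{-iky}f(x,-y),\qquad Tv=k^{-1}e^{-\rho k}e^{k(\psi(x_0)-\psi)}v,\\
Bv=\big(u+k^{-2}u_{xx},\ k^{-1}u_x+k^{-3}u_{xxx}\big)\big|_{x=x_0},\quad\text{where }u=Tv .
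\end{gather*}
For $\zeta=k(\mu+\xi)$ we have
\begin{equation}\label{eq:B}
Be_{\zeta,m}=k^{-1}e^{-\rho k}e^{\zeta x_0}\big(1+\xi^2,\ \xi+\xi^3+\mu k^{-2}\big)e^{imy}.
\end{equation}

\begin{lem}\label{lem:products}
\begin{enumerate}
\item $\cO$ is a dense subset of $\cA^n$. For each neighbourhood of $K\times S$, the supremum over it controls the $\cA^n$ norm.
\item Multiplication by $f\in\cA^0$ has norm at most $C\|f\|_{\cA^0}$ on $\cA^{-2}$, $\cV$ and $\cR$. If $f$ depends only on $x$, then $C=1$.
\item If $\partial\in\{\partial_x,\partial_y\}$ and $\partial'\in\{\partial_x,\partial_y,k\}$, then $\|\partial f\cdot\partial'v\|_\cR\le C\|f\|_{\cA^0}\|v\|_\cV$.
\item The operators $J:\cA^{-2}\to\cR$, $k^{-1}J:\cA^0\to\cV$, $B:\cV\to\cB^2$ and $kBJ:\cA^0\to\cB^2$ have norms at most $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Expand in a Fourier series in $y$, and apply Cauchy's formula on the curve at a small distance $d$ from $K$. If $s$ is a point of this curve with outer unit normal $\mathbf n$, then $(s-x)^{-1}=\int_0^\infty\bar{\mathbf n}e^{\tau\bar{\mathbf n}(x-s)}d\tau$ and $\re(\bar{\mathbf n}s)=H(\bar{\mathbf n})+d$.

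(2) Let $\Theta$ be $W$ or $W/\Sigma$, and let $d=\big||m'|-|m|\big|$. It suffices to show
\begin{equation}\label{eq:moderate}
\Theta(\zeta+\zeta',m)\le\omega(\zeta',0)\,\Theta(\zeta,m),\qquad\Theta(\zeta,m')\le Ce^{\rho d}\,\Theta(\zeta,m).
\end{equation}
The first inequality holds for both summands of $\Theta$ separately. Indeed, $H$ and $H_1\le H$ are subadditive. The algebraic factors which increase with $|\zeta|$ have total degree at most $4$, and so do those which decrease.

For the second inequality, note that the algebraic factors are non-increasing in $\ell$ and grow by at most $(1+d)^4\le Ce^{\rho d}$. The exponential factors grow by at most $e^{\rho d}$. Both kinds grow at once only in the summand containing $W_2$, and only if $|m|<k$. That summand then grows by at most $e^{\rho d}(\Lambda/\langle\zeta\rangle)^4$. If $H-H_1>\rho\ell$, then $\Lambda\le C\langle\zeta\rangle$. Otherwise $W_2\le2e^{H-H_1-2\rho\ell}W_1\le2e^{-\rho\ell}W_1$, so $(\Lambda/\langle\zeta\rangle)^4W_2\le CW_1$. This proves \eqref{eq:moderate}. The weight of $\cA^{-2}$ is treated like $W_1/\Sigma$.

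(3) Let $f=e_{\zeta',j}$, $v=e_{\zeta,m}$ and $d=\big||m+j|-|m|\big|\le|j|$. Mark with tildes the quantities at $(\zeta+\zeta',m+j)$. Applying \eqref{eq:moderate} to both weights gives
$$\widetilde W/\widetilde\Sigma\le C\omega(\zeta',d)\,W/\max(\Sigma,\widetilde\Sigma).$$
The derivatives contribute a factor of at most $(|\zeta'|+|j|)(k+\Lambda)$. Since $|\zeta'|+d\le\Lambda+\widetilde\Lambda$, we have $(|\zeta'|+|j|)e^{\rho d}\le C(\Lambda+\widetilde\Lambda)e^{\rho|j|}$. Finally, $(\Lambda+\widetilde\Lambda)(k+\Lambda)\le2\max(\Sigma,\widetilde\Sigma)$.

(4) The definitions give
\begin{equation}\label{eq:Wupper}
W/\Sigma\le3\,\omega(\zeta,\ell)\Lambda^{-2}.
\end{equation}
For $m=k+j$ we have $\ell\le|j|$ and $\Lambda_0/\Lambda\le1+|j|-\ell$. This yields the first two bounds. The other two follow from \eqref{eq:B} and $W\ge W_2$.
\end{proof}

The next lemma says that $e_{\zeta,m}$ is concentrated at $x_\zeta$.

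\begin{lem}\label{lem:local}
The following hold as $|\zeta|\to\infty$, uniformly in $k$ and $m$.
\begin{enumerate}
\item If $|\arg\zeta|\le6/5$ and $|\zeta|\ge\frac\varepsilon2\min(\ell,k)$, then $W_1=o(W_2)$.
\item If $f(x)$ is holomorphic near $K$, then $\|(f-f(x_\zeta))e_{\zeta,m}\|_{\cA^0}=o(\omega)$. Also,
$$\|(f-f(x_\zeta))e_{\zeta,m}\|_\cR\le(C_f\varepsilon+o(1))\,W/\Sigma,$$
where $C_f$ is absolute for $f=p$. The term $C_f\varepsilon$ can be dropped if $|\arg\zeta|\le\pi/3$ and $|\zeta|\ge k/4$.
\item If $x_\zeta\in K_1$, there is $f(x)\in\cC$ with $\|f-\cosh\zeta x\|_{\cA^0}+\sup_{|\im x|<r}|f|=o(e^{H(\zeta)})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have
$$W_1/W_2\le2\langle\zeta\rangle^4\min(\Lambda,k)\,e^{-\varepsilon|\zeta|/10+2\rho\min(\ell,k)}\le C\langle\zeta\rangle^5e^{-\varepsilon|\zeta|/20}.$$

(2) By Cauchy's formula,
$$(x-x_\zeta)e_{\zeta,m}=\frac1{2\pi i}\oint_{|s|=R}e^{-sx_\zeta}e_{\zeta+s,m}\frac{ds}{s^2}.$$
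For fixed $R$ we have $H(\zeta+s)=H(\zeta)+\re(sx_\zeta)+o(1)$. So the norm of the left side is at most $R^{-1}e^{3\varepsilon R+o(1)}$ times the weight at $(\zeta,m)$. Take $R=1/\varepsilon$. The term $3\varepsilon R$ comes from $H_1$. It is absent for $\omega$, and also where (1) applies, and then $R$ can be arbitrarily large. Now multiply by $(f-f(x_\zeta))/(x-x_\zeta)$, which is bounded in $\cA^0$.

(3) Extend $\cosh\zeta x$ from $\{|\re x|<x_0\}$ periodically. Its jump across $\{\re x=x_0\}$ is $h(s)=\cosh\zeta s-\cosh\zeta(s-\pi)$. Subtract the periodic function
$$\frac1{2\pi i}\int_{x_0-3ir}^{x_0+3ir}h(s)\cot(s-x)\,ds,$$
which has the same jump on the segment of integration, and take the even part. The result $f$ is holomorphic in $\{|\re x|<x_0\}\cup\{|\im x|<3r\}$, a neighbourhood of $K$. By \eqref{eq:r}, $|\cosh\zeta x|\le e^{H(\zeta)-4r|\zeta|}$ within distance $4r$ of $[-x_0,x_0]$. Deforming the segment, we see that the integral and its continuations are $O(e^{H(\zeta)-4r|\zeta|})$ away from the endpoints and their translates. Apply Lemma \ref{lem:products}(1).
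\end{proof}

Fix a contour $\Gamma$ which surrounds $[-i\mu,i\mu]\cup[-\frac14,\frac14]$ so closely that $|\arg(\mu+\xi)|\le\pi/3$ and $\re(\mu+\xi)\ge1/4$ on $\Gamma$. Put
$$E[\phi]=\frac{ke^{\rho k}}{2\pi i}\oint_\Gamma\phi(\xi,y)\,e^{k(\mu+\xi)(x-x_0)}\,d\xi .$$
If $\|\phi(\xi,\cdot)\|_\cB\le1$ on $\Gamma$, Lemma \ref{lem:local} shows that, as $k\to\infty$,
\begin{equation}\label{eq:E}
\|E[\phi]\|_\cV+\|k^2E[\phi]\|_\cR\le C,\qquad\|k^2(x-x_0)E[\phi]\|_\cR=o(1).
\end{equation}

All unknowns and right-hand sides below are even in $x$. When we write one of them in terms of $e_{\zeta,m}$ or $E[\phi]$, its mirror image under $x\mapsto-x$ is to be added. The weights are invariant under this reflection. If $\re\zeta\ge k/4$, then by \eqref{eq:B} the mirror image makes an exponentially small relative contribution to $B$.

\subsection{The equations}

Note first that $c_*,z_*\in\cO$. Since $t<t'$, this needs proof only for $z_*$ near $x=\pm x_0$. There $p\ne0$, so we can apply the Cauchy--Kovalevskaya theorem to the linear equation \eqref{eq:z}, with data on $\{x=x_1\}$ for a real $x_1<x_0$ close to $x_0$. The solution exists for $y$ near $S$ and for $x$ in a disc about $x_1$ whose radius does not depend on $x_1$.

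Given $(c,z,\alpha)$, put
$$\Phi=-\psi+iy,\qquad Z=e^z\tan(x/2),\qquad a=c^{-1/4}e^{-\alpha\psi/2}Z_x^{1/2},\qquad\lambda=k^2+\alpha k+\nu .$$
Here $Z_x=e^z(1+z_x\sin x)/(1+\cos x)$. So $a\in\cA^0$ depends holomorphically on $(c,z,\alpha)$ near $(1,0,\mu)$, and $\re Z_x>0$ on $K\times S$. The operator $L=e^{k\psi}(D+\lambda Q)e^{-k\psi}$ is
\begin{equation}\label{eq:L}
\begin{split}
Lv={}&v_{xx}-2kpv_x+c(v_{yy}+k^2v)\\
&-\frac{c_x}{2c}(v_x-kpv)+\frac{c_y}2v_y+\big(k\alpha Q-kp'+\nu Q\big)v .
\end{split}
\end{equation}
By Lemma \ref{lem:products}, it maps $\cV$ to $\cR$ with a bound independent of $k$.

Suppose that \eqref{eq:z} holds. Then
\begin{equation}\label{eq:monomials}
V(Z^ne^{ijy})=-c\,(\alpha n+j)Z^ne^{ijy},
\end{equation}
and $I=Ze^{-i\alpha y}$ satisfies $VI=0$. Hence the vector field $c^{-1/2}a^2e^{-\alpha\Phi}V=i(I_x\partial_y-I_y\partial_x)$ is divergence free, which means that $2Va+(D\Phi+\alpha Q)a=0$. This transport equation and the eikonal equation $V\Phi=-Q$ give, for every $f$,
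\begin{equation}\label{eq:WKB}
LJ(af)=J\big(2ka\,Vf+(D+\nu Q)(af)\big).
\end{equation}

Denote by $[f]$ the mean of $f$ over the real circle $\{x=0\}$. A star refers to the given triple.

\begin{lem}\label{lem:Runge}
Every $f\in\cO$ is a uniform limit, on a neighbourhood of $K\times S$, of polynomials in $Z_*$ and $e^{\pm iy}$. If $[f/c_*]=0$, then $f$ lies in the closure of $V_*\cO$ in $\cA^0$.
\end{lem}

\begin{proof}
Take slightly larger compact sets $K'$ and $S'$, with $K'$ convex and $S'$ a strip, near which $f$ is holomorphic and $\re\partial_xZ_*>0$. Then $Z_*(\cdot,y)$ is injective, and on $K'\times S'$
$$f(x,y)=\frac1{2\pi i}\oint\frac{f(s,y)\,\partial_xZ_*(s,y)}{Z_*(s,y)-Z_*(x,y)}\,ds,$$
with a convex contour just outside $K'$. For each $s$ choose $\mathbf n\in\C$ with $\re((s-x)/\mathbf n)>0$ on $K'$. The function $(Z_*(s,y)-Z_*(x,y))/\mathbf n$ is a product of two factors with positive real parts, so it omits $(-\infty,0]$. By Runge's theorem its reciprocal is a uniform limit of polynomials in it. Expanding the functions of $y$ in Fourier series gives the first claim.

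The constant term of a polynomial in $Z_*,e^{\pm iy}$ is its mean $[\,\cdot\,]$. So the second claim follows from \eqref{eq:monomials}, because $\alpha_*$ is irrational.
\end{proof}

Since $[Q/c]=1$, there is a real $\nu_*$ such that $G=-(D_*+\nu_*Q_*)a_*/(2a_*c_*)$ has $[G]=0$. Choose polynomials $G_k(Z,y)=\sum G_{k,n,j}Z^ne^{ijy}$, even in $Z$, with real coefficients and no constant term, such that $G_k(Z_*,y)\to G$ uniformly near $K\times S$. Put
$$\Pi_k(Z,y)=-\sum\frac{G_{k,n,j}}{\alpha n+j}Z^ne^{ijy}.$$
By repeating terms of the sequence $G_k$, we arrange that $k^{-1}\Pi_k$ and $k^{-1}\partial_\alpha\Pi_k$, taken at $\alpha=\alpha_*$, tend to zero locally uniformly.

Our unknown is $X=(c,z,\nu,v)\in\cC\times\cA^1\times\C\times\cV$, with $v$ even. Until the last step $\alpha=\alpha_*$. Set
$$b=a\big(1+k^{-1}\Pi_k(Z,y)\big),\qquad\mathcal G_k=2ac\,G_k(Z,y)+(D+\nu Q)b,\qquad u=T(Jb+v).$$
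Define $\cF=(\cF_1,\cF_2,\cF_3)$, with values in $\cA^0\times\cR\times\cB^2$, by
\begin{gather*}
\cF_1=Vz+\alpha c-\mu,\qquad\cF_2=J\mathcal G_k+Lv,\\
\cF_3=B(Jb+v)-\big(1-k^{-2}\lambda Q|_\gamma,\,0\big).
\end{gather*}
In the last two factors of the target we take only functions even in $y$.

The map $(Z_*,y)$ is open, so the $G_k$ converge on a neighbourhood of the image of $K\times S$. Expand in powers of $z-z_*$ and use Lemma \ref{lem:products}(1). It follows that $z\mapsto G_k(Z,y)\in\cA^0$ converges uniformly on a fixed ball about $z_*$. Next, $D$ maps $\cA^0$ to $\cA^{-2}$, by Lemma \ref{lem:products}(2) and the identity $2\,\partial f\,\partial h=\partial^2(fh)-f\partial^2h-h\partial^2f$. So the maps $\mathcal G_k$ into $\cA^{-2}$ are holomorphic, bounded and uniformly convergent on a fixed ball. The same is true of $\partial_\alpha\mathcal G_k$.

Let
$$w=E\Big[\frac{\xi}{\xi^2+Q_*(x_0,y)}\Big],\qquad X_*=(c_*,z_*,\nu_*,w).$$
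By the above and Lemma \ref{lem:products}, \emph{$\cF$ is holomorphic and bounded on a ball about $X_*$, with radius and bound independent of $k$.}

\begin{lem}\label{lem:approx}
We have $\cF(X_*)\to0$ as $k\to\infty$. If $k$ is large, $X$ is real and close to $X_*$, and $\cF(X)=(0,0,(\phi,0))$, then $u$ extends to an even solution of \eqref{eq:eigen} on $\T$, and on $\gamma$
\begin{equation}\label{eq:trace}
(-D'+k^2-\lambda Q)(u-1)=k^2\phi .
\end{equation}
\end{lem}

\begin{proof}
At $X_*$ we have $\cF_1=0$, $\mathcal G_k\to0$ and $BJb\to0$. By \eqref{eq:E}, the only terms of $Lw$ which may fail to tend to zero are $w_{xx}-2kpw_x+k^2c_*w$, and in them $p$ and $c_*$ may be frozen at $x=x_0$. The frozen operator multiplies the integrand of $E$ by $k^2(\xi^2+Q_*(x_0,y))$, after which the integral vanishes. Together with \eqref{eq:B} and the residue theorem, this gives
\begin{equation}\label{eq:w}
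Lw\to0,\qquad Bw-(1-Q_*|_\gamma,0)\to0,
\end{equation}
and the first claim follows.

If $\cF_1=\cF_2=0$, then $L(Jb+v)=0$ by \eqref{eq:monomials} and \eqref{eq:WKB}. So $u$ solves \eqref{eq:eigen} for $|x|<x_0$, and the weights make it $C^3$ up to $x=\pm x_0$. Differentiate \eqref{eq:eigen} in $x$. On $\gamma$ we have $c_x=Q_x=0$ and $u_{xxx}=-k^2u_x$, so
$$\Big(-D'+k^2-\lambda Q+\frac{c_{xx}}{2c}\Big)u_x=0\quad\text{on }\gamma .$$
Here $Q$ is close to $1/2$, and the maximum principle gives $u_x=0$. Hence the periodic extension of $u$ is a $C^2$ solution on $\T$. Substituting the first component of $\cF_3$ into \eqref{eq:eigen} gives \eqref{eq:trace}.
\end{proof}

\subsection{The linearized equations}

Let $\cL=d\cF(X_*)$. The main estimate is the following.

\begin{prop}\label{prop:onto}
If $\varepsilon$ and $\delta$ are small enough, then for all large $k$ every $Y$ has a preimage under $\cL$ of norm at most $C_*\|Y\|$.
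\end{prop}

We need a lemma which deals with low frequencies.

\begin{lem}\label{lem:low}
Let $f_1\in\cA^0$, $f_2\in\cA^{-2}$ and $\eta'>0$. There are vectors $\dot X=(\dot c,\dot z,\dot\nu,\dot v)$, bounded in $k$, such that $\|\cL\dot X-(f_1,Jf_2,0)\|\le\eta'$ for large $k$. Here $\dot c$ is the constant $[f_1/c_*]\big/[(\alpha_*+i\partial_yz_*)/c_*]$.
\end{lem}

\begin{proof}
We have $\cL_1\dot X=V_*\dot z+(\alpha_*+i\partial_yz_*)\dot c$. By Lemma \ref{lem:Runge}, some $\dot z\in\cO$ makes this as close to $f_1$ as we wish.

The limits \eqref{eq:w} remain valid when $c_*$ is replaced by $c_*+s$, in both $L$ and $w$, uniformly for small $s\in\C$. So they can be differentiated in $s$. Take
$$\dot v=\dot c\,\partial_sw+k^{-1}J(a_*h),\qquad h\in\cO.$$
Then $\cL_3\dot X\to0$, and by \eqref{eq:WKB}
$$\cL_2\dot X=J\big(f_3+2a_*V_*h+\dot\nu Q_*a_*\big)+o(1),$$
where $f_3=\lim d\mathcal G_k(\dot c,\dot z,0)\in\cA^{-2}$. Since $[Q_*/c_*]=1$, Lemma \ref{lem:Runge} shows that the functions $2a_*V_*h+\dot\nu Q_*a_*$ are dense in $\cA^{-2}$. Choose one close to $f_2-f_3$.
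\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:onto}]
Let $a_\circ(x)$ and $w_\circ(x)$ be the functions $a$ and $w$ for the triple $(1,0,\mu)$. By \eqref{eq:E}, $\|w-w_\circ\|_\cV\le C\delta$. For $\dot\nu=0$ define the model operator
\begin{align*}
\cL_1^\circ\dot X&=-p\dot z_x+i\dot z_y+\mu\dot c,\\
\cL_2^\circ\dot X&=P\dot v+J(\partial_x^2+\partial_y^2)\dot a+M\dot c,\\
\cL_3^\circ\dot X&=B\dot v+(\dot c|_\gamma,0),
\end{align*}
where
\begin{gather*}
P=\partial_x^2-2kp\,\partial_x+\partial_y^2+k^2,\qquad\dot a=a_\circ\big(\tfrac12\dot z_x\sin x-\tfrac14\dot c\big),\\
M\dot c=k^2\dot c\,w_\circ-\tfrac12\dot c_x(\partial_x-kp)w_\circ .
\end{gather*}
Lemma \ref{lem:products} gives $\|\cL^\circ\|\le C$ and
\begin{equation}\label{eq:compare}
\|(\cL-\cL^\circ)\dot X\|\le(C\delta+o(1))\|\dot X\|+C_*\big(\|\dot c\|_{\cA^{-1}}+\|\dot z\|_{\cA^0}+\|k\dot v\|_\cR\big).
\end{equation}
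Indeed, replacing the given triple by $(1,0,\mu)$ in the derivatives of $\cF_1$, $Da$ and $Lv$ costs $C\delta$. The terms we have omitted either tend to zero in norm, or are products of $\dot c,\dot c_x,\dot z,\dot z_x$ (inside $J$) or of $k\dot v$ with bounded elements of $\cA^0$, or equal $\frac12J(\partial_x^2+\partial_y^2)(a_\circ\dot z)$.

Take a symmetrized exponential in the $i$-th factor of the target, divided by its weight. We say that it is \emph{reached} if there is $\dot X$ with $\dot\nu=0$ and $\|\dot X\|\le C$ such that:
\begin{itemize}
\item $\cL_i^\circ\dot X$ differs from it by at most $1/8+o(1)$;
\item $\cL_j^\circ\dot X=o(1)$ for $j<i$;
\item the last bracket in \eqref{eq:compare} is $o(1)$.
\end{itemize}
Here $o(1)$ refers to $\min(k,\Lambda_0)\to\infty$ for $i=1$, to $\min(k,\Lambda)\to\infty$ for $i=2$, and to $k\to\infty$ for $i=3$. We show that all exponentials are reached. The third condition will be automatic: up to $o(1)$, our $\dot X$ consist of exponentials with large $\Lambda_0$ or $\Lambda$, and the bracket gains a factor $1/\Lambda_0$ or $1/\Lambda$. We may assume $\re\zeta\ge0$. Write $\beta=p(x_\zeta)\zeta$.

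\smallskip
\emph{The second factor.} Consider $e_{\zeta,m}+e_{\zeta,-m}$ with $m\ge0$.

(a) Let $|\zeta|\le\varepsilon\ell$. Then $|k^2-m^2|$ is comparable to $\Sigma$. Take for $\dot v$ the given function divided by $k^2-m^2$, and let $\dot c=\dot z=0$. The relative error is an absolute multiple of $\varepsilon$.

In the remaining cases $|\zeta|>\varepsilon\ell$, so $|\zeta|\to\infty$. Put
$$q=\zeta^2-2k\beta+k^2-m^2 .$$
Suppose that $|q|/\Sigma$ has an absolute lower bound. Then we divide by $q$ in the same way. By Lemma \ref{lem:local}(2), the relative error is $o(1)$ plus an absolute multiple of $\varepsilon$.

When $x_\zeta=x_0$ we have $q=(\zeta-\zeta_+)(\zeta-\zeta_-)$, with $\zeta_\pm=k\mu\pm(m^2-k^2/2)^{1/2}$. The moduli of these roots are comparable to $k+\ell$ and $\ell$ respectively. Each root is real or satisfies $|\arg\zeta_\pm|\le\pi/4$.

(b) Let $|\arg\zeta|\le\pi/3$. One of the three circles about $\zeta$ of radii $2n|\zeta|/100$, $n=1,2,3$, stays at distance at least $|\zeta|/100$ from both roots. On this circle $|q|/\Sigma$ has an absolute lower bound. Now $e_{\zeta,m}$ is the mean of $e^{(\zeta-\zeta')x_0}e_{\zeta',m}$ over the points $\zeta'$ of the circle. By Lemma \ref{lem:local}(1), $|e^{(\zeta-\zeta')x_0}|$ times the weight at $\zeta'$ is at most an absolute multiple of the weight at $\zeta$. So we treat each $e_{\zeta',m}$ as above and average.

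(c) Let $|\arg\zeta|>\pi/3$ and $x_\zeta\notin K_1$. Then $\zeta$ makes an angle of at least $\pi/12$ with every non-zero root, and $|\beta-\mu\zeta|\le3\varepsilon|\zeta|$. So $|q|/\Sigma$ has an absolute lower bound.

(d) Let $x_\zeta\in K_1$ and $m\ge k$. By \eqref{eq:signs}, $-\re q\ge\kappa|\zeta|^2+2\kappa k|\zeta|+m^2-k^2$, with the same conclusion.

(e) Let $x_\zeta\in K_1$ and $m=k-\ell<k$. Now $q$ may vanish, and we vary the metric. Take
$$\dot c=(\beta^2-\ell^2)(e_{\zeta,\ell}+e_{\zeta,-\ell}),\qquad\dot z=\mu(\beta-\ell)e_{\zeta,\ell}+\mu(\beta+\ell)e_{\zeta,-\ell},$$
and correct $\dot c$ by Lemma \ref{lem:local}(3) so that it lies in $\cC$. This pair has norm at most $C\Lambda^2\omega(\zeta,\ell)$. The following identities hold up to $o(\Lambda^2\omega(\zeta,\ell))$, by Lemma \ref{lem:local}(2). First, $\cL_1^\circ\dot X=0$. Second,
\begin{equation}\label{eq:control}
J(\partial_x^2+\partial_y^2)\dot a=\tfrac14a_\circ(x_\zeta)(\zeta^2-\ell^2)\Big((\beta+\ell)^2Je_{\zeta,-\ell}+(\beta-\ell)^2Je_{\zeta,\ell}\Big).
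\end{equation}

Third, $M\dot c=0$ to the same accuracy. To see this, note that $w_\circ$ consists of the exponentials $e_{\zeta_0,0}$ with $\zeta_0=k\mu(\pm1\pm i)$. Let $s=\min(1,k/(10|\zeta|))$. Then $x_{\zeta_0+s\zeta}=x_{\zeta_0}$, so subadditivity and \eqref{eq:r} give
$$H(\zeta_0+\zeta)\le H(\zeta_0+s\zeta)+(1-s)H(\zeta)\le H(\zeta_0)+H(\zeta)-8rs|\zeta| .$$
Here $s|\zeta|\to\infty$. Moreover $W_1=o(W_2)$ at $(\zeta_0,0)$. So the first inequality of \eqref{eq:moderate}, for the shift of $(\zeta_0,0)$ by $\zeta$, holds with an extra factor $o(1)$. The bounds of Lemma \ref{lem:products}(2),(3) for $M\dot c$ gain the same factor.

The function to be reached is $Je_{\zeta,-\ell}$. By \eqref{eq:signs}, its coefficient in \eqref{eq:control} has modulus comparable to $\Lambda^4$. Its weight is comparable to $\omega(\zeta,\ell)\Lambda^{-2}$, by \eqref{eq:Wupper} and because $H_1(\zeta)=H(\zeta)$. So dividing by this coefficient gives a vector of the allowed size. The term with $Je_{\zeta,\ell}$ is larger at most by an absolute factor, and we remove it by (d).

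\smallskip
\emph{The first factor.} Consider $e_{\zeta,j}$. We argue as in (a)--(d), with $\dot z$ in place of $\dot v$, $-(\beta+j)$ in place of $q$, and $\Lambda_0$ in place of $\Sigma$. There is now one root, $-j/\mu$, and it is real. Case (d) becomes $x_\zeta\in K_1$, $j\ge0$. There remains the case $x_\zeta\in K_1$, $j<0$, $|\zeta|>\varepsilon|j|$. Here we take $\dot c=\mu^{-1}(e_{\zeta,j}+e_{\zeta,-j})$, corrected by Lemma \ref{lem:local}(3), and remove $e_{\zeta,-j}$ by (d).

We fix $\varepsilon$ so that all the absolute multiples of $\varepsilon$ above are less than $1/8$.

\smallskip
\emph{The third factor.} Consider $(A_0,A_1)\cos my$ with $m\geq0$, and put $\xi_m^2=m^2/k^2-1/2$. If $m\le3k/4$, then $\pm\xi_m$ lie inside $\Gamma$. Take $\dot c=\dot z=0$ and
$$\dot v=E\Big[\frac{(A_0\xi+A_1)\cos my}{(1+\xi_m^2)(\xi^2-\xi_m^2)}\Big].$$
The operator $P$, frozen at $x_0$, multiplies the integrand by $k^2(\xi^2-\xi_m^2)$. So \eqref{eq:E} and \eqref{eq:B} give $P\dot v=0$ and $B\dot v=(A_0,A_1)\cos my$, up to relative errors $o(1)$.

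Let $m>3k/4$, so that $\xi_m>1/4$. In this paragraph we neglect errors $o(e^{\rho m})$. Take
$$\dot c=\cos my,\qquad\dot z=\frac{i\mu}m\sin my,\qquad\dot v=\frac{k^2}{m^2}w_\circ\cos my .$$
Then $\cL_1^\circ\dot X=0$, $P\dot v+M\dot c=0$ and $\cL_3^\circ\dot X=(1+\frac{k^2}{2m^2},0)\cos my$. What remains of $\cL_2^\circ\dot X$ is the sum of $\frac14m^2a_\circ\cos m'y$ over $m'=k\pm m$. If $m\ge3k/2$, the term with $m'=k-m$ is negligible by \eqref{eq:Wupper}. In all other cases $m/3\le\big||m'|-k\big|\le m$, and we cancel the term by adding
$$\frac{m^2a_\circ\cos m'y}{4(m'^2-k^2)}$$
to $\dot v$. This function has norm at most $Ce^{\rho m}$, and by \eqref{eq:B} it changes $B\dot v$ by at most $Ck^{-1}e^{\rho m}$. Thus $(1,0)\cos my$ is reached.

Next take $\dot c=\dot z=0$ and
$$\dot v=\frac{ke^{\rho k}}{\xi_m+\xi_m^3}\,e^{k(\mu+\xi_m)(x-x_0)}\cos my .$$
By Lemma \ref{lem:local}, $\|\dot v\|_\cV\le Ce^{\rho m}$ and $P\dot v=o(e^{\rho m})$. Also $B\dot v=(\xi_m^{-1},1)\cos my+o(e^{\rho m})$. So $(0,1)\cos my$ is reached as well.

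\smallskip
\emph{Conclusion.} Give the target the norm $\|Y_1\|+\theta\|Y_2\|+\theta^2\|Y_3\|$, and renormalize the exponentials accordingly. By \eqref{eq:compare}, each of them lies within
$$1/8+C\theta+C\delta\theta^{-2}+o(1)$$
of the image under $\cL$ of a ball of fixed radius. Fix $\theta$, and then $\delta$, so that this is at most $1/4+o(1)$. For large $k$ the error is then at most $1/2$, except for exponentials in the first two factors with $\Lambda_0\le C_*$ or $\Lambda\le C_*$. These have the form $(f_1,Jf_2,0)$ with $(f_1,f_2)$ in a compact set independent of $k$. We apply Lemma \ref{lem:low} to a finite net of this set.

Taking convex combinations, we find that the unit ball of the target lies within $3/4$ of the image of a ball of radius $C_*$. Iteration finishes the proof.
\end{proof}

\subsection{Creating stable peaks}

We use Graves' theorem \cite{Gr} in the following form. Suppose that every $Y$ has a preimage under $\cL$ of norm at most $A\|Y\|$, and that $\|d\cF-\cL\|\le1/(2A)$ on the ball of radius $R$ about $X$. If $\|Y-\cF(X)\|<R/(2A)$, then $\cF(X')=Y$ for some $X'$ with $\|X'-X\|\le2A\|Y-\cF(X)\|$. The map $\cF$ commutes with conjugation, so all this applies to the real subspaces, with $A$ and $R$ independent of $k$.

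\begin{proof}[Proof of Proposition \ref{prop:step}]
By Lemma \ref{lem:approx} and Proposition \ref{prop:onto}, for large $k$ there is a real $X_0=X_*+o(1)$ with $\cF(X_0)=0$. By \eqref{eq:trace} and \eqref{eq:eigen}, its eigenfunction satisfies
$$u=1,\qquad\nabla u=0,\qquad u_{xx}=-\lambda Q<0\qquad\text{on }\gamma .$$
Fix $d>0$ such that $u_{xx}<0$ for $|x-x_0|\le d$. Then $u<1$ on the circles $x=x_0\pm d$.

Now let $N$ be given. Choose a real even trigonometric polynomial $\phi$ such that $f=k^2(-D'+k^2-\lambda Q)^{-1}\phi$ is very close to $\cos Ny$ in $C^2(\gamma)$. For small $s>0$ solve $\cF(X_s)=(0,0,(s\phi,0))$, with $X_s\to X_0$. By \eqref{eq:trace}, $(u_s|_\gamma-1)/s\to f$ in $C^2$. The function $u_s$ is strictly concave in $x$ in the band $|x-x_0|\le d$, and symmetric about $\gamma$. Cutting the band at the minima of $\cos Ny$, we see that $u_s$ has $N$ peaks. Fix such an $s$, so small that $X_s=X_*+o(1)$.

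It remains to make the eigenvalue simple. We now let $\alpha$ vary. Consider the real solutions $(\alpha,X)$ of $\cF=(0,0,(s\phi,0))$ in a very small open neighbourhood of $(\alpha_*,X_s)$. They all give eigenfunctions with $N$ peaks. Choose one for which the space $\mathcal E$ of even eigenfunctions with eigenvalue $\lambda$ has the least dimension. We claim that $\dim\mathcal E=1$. Given this, Graves' theorem provides a nearby solution with irrational $\alpha$, and it has all the required properties.

At the chosen point $\partial_\alpha\cF=(c_*,Jf_2,0)+o(1)$, with $f_2=\lim\partial_\alpha\mathcal G_k(c_*,z_*,\nu_*)$. Here we used $\|kv\|_\cR\le\|kw\|_\cR+\|v-w\|_\cV=o(1)$. Lemma \ref{lem:low} and Proposition \ref{prop:onto} therefore give a real $\dot X$ with
$$d\cF\,\dot X=\partial_\alpha\cF,\qquad\|\dot c-1/\mu\|_\cC\le C\delta,\qquad|\dot\nu|\le C_* .$$
By Graves' theorem there are solutions $(\alpha-\tau,X+\tau\dot X+o(\tau))$ for small $\tau$. Along them $\dot\lambda=-k+\dot\nu$. By minimality the eigenvalue does not split, so every $U\in\mathcal E$ is a limit of eigenfunctions belonging to the perturbed eigenvalue. Hence the quadratic form
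$$\int_\T(U_x^2+cU_y^2-\lambda QU^2)\,c^{-1/2}\,dx\,dy$$
has zero derivative in the direction $(\dot c,\dot\lambda)$. Since $U_x^2+cU_y^2-\lambda QU^2=\frac12D(U^2)$, this reads
$$\int\dot c\,c^{-3/2}(U_x^2+\lambda p^2U^2)=\int\Big(-\dot\lambda Q+\tfrac14D(\dot c/c)\Big)U^2c^{-1/2}.$$
Normalize $\|U\|_{L^2}=1$. For large $k$ we obtain
\begin{equation}\label{eq:transverse}
\int(U_x^2+k^2p^2U^2)\le(\mu+C\delta)k .
\end{equation}

By the harmonic approximation \cite{Si}, the two lowest eigenvalues of $-\partial_x^2+k^2p^2$ on $\R/\pi\Z$ are $(\mu+o(1))k$ and $(3\mu+o(1))k$. Let $\chi$ be its ground state. Let $U_m$, $m\ge0$, be the orthogonal projection of $U$ onto $\chi(x)\cos my$. By \eqref{eq:transverse}, $\sum\|U_m\|^2\ge1-C\delta$.

If $\dim\mathcal E\ge2$, we can choose $U$ with $U_k=0$. Put $U'=\sum\operatorname{sgn}(m-k)U_m$. Multiply \eqref{eq:eigen} by $U'/c$ and integrate. Since $\|\nabla U\|\le Ck$, we get
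$$\sum_m\operatorname{sgn}(m-k)(m^2-\lambda)\|U_m\|^2\le\Big|\int c^{-1}(U_xU_x'+\lambda p^2UU')\Big|+C\delta k .$$
The left side is at least $(2-\mu-C\delta)k$. By \eqref{eq:transverse} and the Cauchy--Schwarz inequality, the right side is at most $(\mu+C\delta)k$. Since $\mu<1$, this is impossible for small $\delta$, which is our last condition on $\delta$. So $\dim\mathcal E=1$.
\end{proof}

\section{Proof of Corollary \ref{Cor}}

Apply Theorem \ref{Thm:Main} with $F(\lambda)=\max\{n_j:j\le1+\lambda^2\}$. By Weyl's law, for large $i$ the index $j$ of $\lambda_i$ is at most $\lambda_i^2$. So $u_i$ has $n_j$ peaks, above some level $h$. Each of the rectangles contains a non-degenerate critical point of $u_i$ and a whole component of $\{u_i>h\}$. \qed

\end{document}
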